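# Echo Spectroscopy of a Rydberg Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an inverted Rydberg ladder, a hot vapor can be probed through the two-photon Autler-Townes (TPAT) resonance on the upper-leg beam. The contrast of this feature grows only as the square root of the lower-leg Rabi frequency $\Omega$, and its width is tied to the decay of the intermediate state. Here we show theoretically that both limits are lifted by driving the lower leg with a periodic train of inversion pulses. The resulting feature, which we call the two-photon echo resonance, is Doppler-free, is not split by the drive, and can be made nearly as narrow as the Rydberg level. Its contrast and error-signal slope grow as $\Omega/(\ln\Omega)^{3/2}$, even when the drive amplitude varies by $\pm15\%$ across the sample. We also prove that no periodic lower-leg waveform gives faster than linear growth, so this scaling is optimal up to the logarithm.

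## I. Introduction

Many experiments in quantum computing, simulation and sensing reach a Rydberg state in two steps, through a short-lived intermediate state [1]. A vapor cell is a convenient frequency reference for the two lasers, and the usual signal is electromagnetically induced transparency (EIT) of the lower-leg light [2]. This signal is weak in an inverted ladder, where the lower leg has the shorter wavelength [3]. Xiang *et al.* showed that one does better by driving the lower leg strongly and detecting the TPAT doublet on the upper leg [4]. They resolved rubidium levels up to $n=80$ and obtained a locking signal, whose width they attributed to the intermediate-state linewidth and the Autler-Townes splitting.

The TPAT peaks occur where a velocity-dependent light shift cancels the Doppler shift to first order, a mechanism also studied in Refs. [5, 6]. Kviatkovsky *et al.* recently used it to obtain optically thick sub-Doppler lines on an upper leg, and estimated that the number of contributing atoms grows as $\sqrt\Omega$ [7]. Static fields can cancel the Doppler shift more completely if further atomic levels are brought in [8, 9].

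In this paper, we keep the three levels and the two laser frequencies of Ref. [4] and change how the light is applied. We first bound the TPAT signal for every detuning and Doppler width. We then introduce the two-photon echo (TPE) resonance, derive its line shape, and show that it exceeds that bound by a factor that diverges with $\Omega$ at equal peak intensity. Finally, we prove that its scaling is nearly the best possible.

Several ingredients are known. Pulses that rephase coherences with unequal wavevectors underlie trilevel echoes [10] and recent protocols for light storage [11, 12]. The "$\pi$-wait-$\pi$" step of Ref. [11] is the closest precursor of our pulse pairs. Fringes from pulse trains [13] and from counter-propagating pairs of interactions [14] are long established, and our composite pulses are those of Tycko and Pines [15]. Our contributions are the steady-state resonance, its scaling at finite power, and the limit on all other waveforms.

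## II. The upper-leg response

We use the three-level model of Ref. [4], with states $|g\rangle,|e\rangle,|r\rangle$, wavenumbers $k_l>k_u$, and detunings $\delta_l,\delta_u$. We write

$$\eta=k_u/k_l,\qquad p=1-\eta .$$

The state $|e\rangle$ decays to $|g\rangle$ at rate $\Gamma$. Decay and dephasing of $|r\rangle$ damp its coherences at rate $\gamma>0$, and $\gamma_e=\gamma+\Gamma/2$. Atoms move at constant velocity $v$, the upper-leg light is weak, and neither beam is depleted.

The upper-leg beam travels along $-z$ with Rabi frequency $\Omega_uE(t)$. The lower-leg light may travel either way, with Rabi frequency $W=\Omega_+(t)e^{i\vartheta}+\Omega_-(t)e^{-i\vartheta}$, where $\vartheta=k_lz$. All envelopes have period $T$. Angle brackets denote a steady-state average over $t$ and $\vartheta$. We set $\langle|E|^2\rangle=1$, so that schemes are compared at equal mean upper-leg power.

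Let $P_e,P_g$ be the projectors on $|e\rangle,|g\rangle$, and define

$$D_t=\partial_t+k_lv\,\partial_\vartheta,\qquad \Delta=\delta_u+k_uv,\qquad h=\delta_lP_g+\tfrac12\big(W|e\rangle\langle g|+\text{h.c.}\big).$$

To zeroth order in $\Omega_u$, the lower-leg density matrix obeys

$$D_t\rho=-i[h,\rho]+\Gamma\rho_{ee}P_g-\tfrac{\Gamma}{2}\{P_e,\rho\}.\tag{1}$$

To first order, the column vector $y$ defined by $(\rho_{er},\rho_{gr})=\tfrac{i}{2}\Omega_u(y_e,y_g)$ obeys

$$Ly=E\rho|e\rangle,\qquad L=D_t+\gamma+i\Delta+ih+\tfrac{\Gamma}{2}P_e .\tag{2}$$

The response of the vapor is

$$\chi=\int d\mu\,F(v)\,\langle E^*y_e\rangle,\qquad d\mu=\frac{k_u\,dv}{\pi},\qquad F=e^{-v^2/2v_0^2}.\tag{3}$$

The absorbed fraction of the upper-leg light is $D_0\,\mathrm{Re}\,\chi$, where $D_0$ is the Doppler-broadened optical depth that the vapor would have with every atom in $|e\rangle$. The phase shift is proportional to $\mathrm{Im}\,\chi$. We call $\mathrm{Re}\,\chi$ the contrast and $|\chi'|=|\partial\chi/\partial\delta_u|$ the slope.

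One identity will be used throughout. Let $\psi$ solve $L^\dagger\psi=E|e\rangle$. Then $\langle E^*y_e\rangle=\langle\psi^\dagger\rho L^\dagger\psi\rangle$. Equation (1) gives $L\rho+\rho L^\dagger=2\gamma\rho+\Gamma\rho_{ee}P_g$, so

$$\mathrm{Re}\langle E^*y_e\rangle=\gamma\langle\psi^\dagger\rho\psi\rangle+\tfrac{\Gamma}{2}\langle\rho_{ee}|\psi_g|^2\rangle\ge0 .\tag{4}$$

Every velocity class therefore absorbs, and setting $F=1$ can only raise the contrast. Moreover, $\chi$ is analytic in $\gamma+i\delta_u$ on the right half-plane and has nonnegative real part there. The Schwarz-Pick lemma then gives

$$|\chi'|\le \mathrm{Re}\,\chi/\gamma .\tag{5}$$

## III. Driving the lower leg continuously: TPAT

We first take $W=\Omega e^{i\vartheta}$ and $E=1$. This is a classic problem [7, 16, 17], which we solve in a form that yields a uniform bound. For later use we define

$$\gamma_f=\gamma+f\Gamma/2,\qquad \delta_f=\delta_u+(1-f)\delta_l .\tag{6}$$

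In this section only $f=p$ occurs.

Let $u=k_lv-\delta_l$, $S^2=\Gamma^2/4+\Omega^2/2$ and $X=\gamma+i\delta_p$. After removing the phase $e^{-i\vartheta}$ from the $g$ components, Eq. (1) gives

$$\rho_{ee}=\frac{\Omega^2/4}{u^2+S^2},\qquad \rho_{ge}=\frac{i\Omega}{2}\,\frac{\Gamma/2+iu}{u^2+S^2}.$$

With $A_e=X+\Gamma/2+i\eta u$ and $A_g=X-ipu$, Eq. (2) gives

$$y_e=\frac{\Omega^2A_e/4}{(u^2+S^2)(A_eA_g+\Omega^2/4)} .$$

The last factor of the denominator equals $p\eta(\alpha+iu)(\beta-iu)$, where

$$\alpha,\beta=\frac{R\pm[(p-\eta)X+p\Gamma/2]}{2p\eta},\qquad R^2=\Lambda^2+\Omega_*^2,$$

with $\Lambda=\gamma_p+i\delta_p$, $\Omega_*=\sqrt{p\eta}\,\Omega$ and $\mathrm{Re}\,R>0$. Both $\alpha$ and $\beta$ have positive real part at $\Omega=0$. They keep it for all $\Omega$, because the damped system has no pole at real $u$.

We set $F=1$, expand in partial fractions, and use $\int du\,[(u^2+S^2)(\alpha\pm iu)]^{-1}=\pi/[S(S+\alpha)]$. This gives

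$$\chi_{\rm AT}=\frac{\eta\Omega^2}{8pSR}\left[\frac{\Lambda-R}{S+\alpha}+\frac{\Lambda+R}{S+\beta}\right].\tag{7}$$

Now $|S+\alpha|,|S+\beta|\ge S\ge\Omega/\sqrt2$ and $|\Lambda\pm R|\le2|R|+\Omega_*$. Also

$$|R|^2=|\Lambda+i\Omega_*|\,|\Lambda-i\Omega_*|\ge\Omega_*\max\big(\gamma_p,\big||\delta_p|-\Omega_*\big|\big).$$

Hence, for all detunings and, by Eq. (4), all Doppler widths,

$$\mathrm{Re}\,\chi_{\rm AT}\le\frac{\eta}{2p}\left[2+\sqrt{\frac{\Omega_*}{\max\big(\gamma_p,\big||\delta_p|-\Omega_*\big|\big)}}\,\right].\tag{8}$$

The contrast is thus $O(\sqrt\Omega)$, and by Eq. (5) so is the slope. Modulating the upper leg does not help, since it only averages $\chi_{\rm AT}$ over the sidebands.

The square root is attained at the turning points $\delta_p=\pm\Omega_*$. Near the upper one, for large $\Omega$,

$$\chi_{\rm AT}\simeq\frac{\eta^2}{p^2+\eta^2}\sqrt{\frac{i\Omega_*}{2[\gamma_p+i(\delta_p-\Omega_*)]}} .\tag{9}$$

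This growth is fragile, because the peak position depends on $\Omega$. Suppose the local Rabi frequency is spread uniformly over $(1\pm\epsilon)\Omega$. The square root in Eq. (8) then averages to at most $2\sqrt{(1+\epsilon)/\epsilon}$, and the contrast and slope stay bounded at any power.

## IV. Driving the lower leg with pulses: TPE

We now choose a fraction $0<f\le p$ and divide each period into three parts.

1. The upper-leg light is on for a window of length $t_w=fT-2\tau$, with $E=\sqrt{T/t_w}$. The lower-leg light is off.
2. Two lower-leg inversion pulses, each of duration $\tau$, travel along $+z$. Their starting times are $t_+$ apart.
3. Two such pulses travel along $-z$, with starting times $t_-$ apart.

The upper-leg light is off in parts 2 and 3. The second pulse of each pair is the first with its sign reversed. The separations are

$$t_\pm=\tfrac12(1-f\pm\eta)\,T .\tag{10}$$

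The condition $t_-\ge0$ is $f\le p$, so the sequence exists precisely when the ladder is inverted. For $f=p$ we omit the second pair and lengthen the window by $\tau$. The beam geometry is then that of Ref. [4].

In the frame of the beam along $\pm z$, the state $|g\rangle$ has energy $-u_\pm$, where $u_\pm=\pm k_lv-\delta_l$. Without decay, a pulse has the propagator

$$e^{iu_\pm\tau/2}\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad |a|^2+|b|^2=1,\tag{11}$$

in the basis $(e,g)$. A perfect inversion has $a=0$. The first pulse of a pair then takes $|e\rangle$ to $b|g\rangle$, and the second takes $|g\rangle$ to $b^*|e\rangle$, apart from the scalar prefactors. The pair therefore returns $|e\rangle$ to itself with the phase $e^{iu_\pm t_\pm}$, whatever the phase of $b$.

Over one period, $y_e$ acquires the phase

$$-\Delta T+u_+t_++u_-t_-=-\delta_fT .\tag{12}$$

The velocity has dropped out, because $k_l(t_+-t_-)=k_uT$. The amplitude also spends only a fraction $f$ of the period in the short-lived state. For instantaneous pulses, one period multiplies it by $\lambda=e^{-(\gamma_f+i\delta_f)T}$.

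To find the line shape, let $y_j$ and $\rho_j$ be the values at the start of the $j$th window. Let $M_j$ be the propagator of $Ly=0$ over that period, so that $\|M_j\|\le e^{-\gamma T}$. Integrating Eqs. (1) and (2) across the window gives, for any pulses,

$$y_{j+1}=M_j\big[y_j+Tw_1\rho_j|e\rangle\big],\qquad \frac1T\int_{\rm window}\!E\,y_e\,dt=w_2\,y_{j,e}+J\rho_{j,ee},\tag{13}$$

where

$$w_1=\frac1T\int_0^{t_w}\!Ee^{(\gamma-\Gamma/2+i\Delta)t}dt,\qquad w_2=\frac1T\int_0^{t_w}\!Ee^{-(\gamma_e+i\Delta)t}dt,$$

$$J=\frac1{t_w}\int_0^{t_w}\!dt\int_0^t\!dt'\,e^{-(\gamma_e+i\Delta)(t-t')-\Gamma t'} .$$

For perfect instantaneous pulses, $\rho_j$ is diagonal. Its excited population $x$ satisfies $x=1-e^{-(1-f)\Gamma T}(1-xe^{-f\Gamma T})$, and $y_j=\lambda Tw_1x|e\rangle/(1-\lambda)$.

In the limit $F\to1$ we have $\int d\mu\,e^{i\Delta t}=2\delta(t)$. Thus $\int d\mu\,Tw_1w_2=2\kappa$ and $\int d\mu\,J=\kappa$, with $\kappa=(1-e^{-f\Gamma T})/f\Gamma T$. We obtain the TPE line shape

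$$\chi_{\rm E}=\frac{1-e^{-(1-f)\Gamma T}}{1-e^{-\Gamma T}}\;\frac{1-e^{-f\Gamma T}}{f\Gamma T}\;\coth\frac{(\gamma_f+i\delta_f)T}{2}.\tag{14}$$

This is a comb of lines spaced by $2\pi/T$. For short periods, the central line is the Lorentzian $2(1-f)/[T(\gamma_f+i\delta_f)]$, whose full width is $2\gamma+f\Gamma$. In TPAT the wavelengths fix the share of $\Gamma$ in the width at $p$. Here the share is $f$, which can be made as small as we wish.

## V. Pulses of finite power

Equation (14) grows as $1/T$, so the gain depends on how short the period can be at a given Rabi frequency. We show that it can be shortened almost to $1/\Omega$.

Fix $\Gamma,\gamma,\eta,f$ and $\delta_l$. Let $s=\Omega/\Gamma\to\infty$, and take

$$T=(\ln s)^{3/2}/\Omega .$$

The local Rabi frequency $\Omega'$ of each beam may lie anywhere between $0.85\,\Omega$ and $1.15\,\Omega$. The Doppler width $\sigma=k_uv_0$ may grow as fast as any fixed power of $\Omega$. With the pulses constructed below,

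$$T\chi=\frac{2(1-f)\,A}{\gamma_f+i\delta_f}+o(1),\qquad A=\frac{f}{2\pi}\int d\xi\;e^{-\xi^2/2\sigma^2T^2}\,\frac{\sin^2(f\xi/2)}{(f\xi/2)^2}.\tag{15}$$

This holds uniformly in $\Omega'$ and for bounded $\delta_f$, and it may be differentiated with respect to $\delta_u$. The factor $A$ tends to 1 for $\sigma T\gg1$ and is bounded away from zero for $\sigma T\ge1$.

We prove Eq. (15) in four steps. The first three are carried out at fixed $\xi=k_uvT$, for which $u_\pm/\Omega\to0$.

*Composite pulses.* A square pulse of duration $\pi/\Omega$ has

$$|a_0|\le|\cos(\pi\Omega'/2\Omega)|+\pi|u_\pm|/2\Omega\le0.27$$

for large $s$. Following Ref. [15], we build a new pulse from five copies of the previous one, with optical phases $0,0,2\pi/3,\pi/3,2\pi/3$. A phase $\phi$ multiplies $b$ in Eq. (11) by $e^{i\phi}$.

The diagonal element of the product is a sum over paths in which one, three or five of the copies fail to invert the atom. The paths with one failure cancel:

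$$|b|^4\big[a\,(e^{-i\pi}+e^{-i\pi/3}+e^{i\pi/3})+a^*(e^{-i\pi}+1)\big]=0 .$$

There are ten paths with three failures and one with five, so $|a_{m+1}|\le11|a_m|^3$. Since $0.27\sqrt{11}<0.9$, after $m$ iterations we have $|a_m|\le0.9^{3^m}$.

We take the least $m$ with $3^m\ge20\ln s$. Then $|a|\le s^{-2}=o(\Gamma T)$. The duration is $\tau=5^m\pi/\Omega=O[(\ln s)^{\log_35}/\Omega]$, which is $o(T)$ because $\log_35<3/2$.

*One period.* Replacing a pulse by the perfect inversion with the same phase of $b$ changes its propagator by at most $2|a|$. Neglecting the decay of $|e\rangle$ during the pulse changes it by $O(\Gamma\tau)$. Both changes are $o(T)$, so Eq. (12) gives

$$M_j|e\rangle=\big[1-(\gamma_f+i\delta_f)T\big]|e\rangle+o(T),\tag{16}$$

uniformly in $j$ and $\vartheta$.

The same replacements show that one period maps $\bar\rho=(1-f)P_e+fP_g$ to $\bar\rho+o(T)$. Indeed, to first order in $T$, the excited population loses $\Gamma(1-f)fT$ in the window. It regains the same amount through decay while the populations are exchanged.

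*Steady state.* Equation (1) contracts the difference of two Bloch vectors by at least the factor $e^{-\Gamma T/2}$ per period. Hence

$$\|\rho_j-\bar\rho\|\le\frac{o(T)}{1-e^{-\Gamma T/2}}=o(1).$$

Next, $w_1\to w$ and $w_2\to w^*$, where $w=f^{-1/2}\int_0^fe^{i\xi\theta}d\theta$. By Eq. (16), the recursion (13) maps

$$\bar y=\frac{(1-f)\,w}{\gamma_f+i\delta_f}\,|e\rangle$$

to $\bar y+o(T)$. The recursion contracts by $e^{-\gamma T}$, so $y_j=\bar y+o(1)$. Therefore $w_2y_{j,e}\to(1-f)|w|^2/(\gamma_f+i\delta_f)$.

*Velocity integral.* Fast atoms are not inverted correctly, so we need a bound that holds for any pulse errors. Direct integration gives $|w_{1,2}|\le C/(1+|\xi|)$, with $C$ independent of $s$. The recursion gives $\|y_j\|\le T|w_1|/(1-e^{-\gamma T})$. Thus $|w_2y_{j,e}|\le C'/(1+\xi^2)$.

Since $T\,d\mu=d\xi/\pi$, dominated convergence yields the main term of Eq. (15). The remaining term of Eq. (13) has $|J|\le\min(T,2/|\Delta|)$. It contributes $O[T\ln(2+\sigma T)]=o(1)$ to $T\chi$.

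All these estimates are uniform for $\gamma+i\delta_u$ in compact subsets of the right half-plane. Cauchy's formula therefore gives the statement about the derivative, which completes the proof.

For $\sigma T\gg1$, the contrast and slope at line center are

$$\mathrm{Re}\,\chi\simeq\frac{2(1-f)\,\Omega}{\gamma_f(\ln s)^{3/2}},\qquad |\chi'|\simeq\frac{2(1-f)\,\Omega}{\gamma_f^2(\ln s)^{3/2}} .\tag{17}$$

In a uniform field, these exceed the largest TPAT values by a factor of order $\sqrt s/(\ln s)^{3/2}$. In a field that varies by $\pm15\%$, the factor is of order $s/(\ln s)^{3/2}$.

One can also ask what drive is needed for a fixed fraction of all the atoms to absorb together, which means $\mathrm{Re}\,\chi\propto\sigma$. Equation (15) achieves this at $\sigma T=1$, where $\Omega$ is of order $\sigma[\ln(\sigma/\Gamma)]^{3/2}$. By Eq. (8), a continuous travelling wave needs $\Omega$ of order at least $\sigma^2/\gamma_p$.

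## VI. The limit for any waveform

No other modulation can improve on Eq. (17) by a power of $\Omega$. For any periodic envelopes $\Omega_\pm(t)$ and $E(t)$ with $|W|\le\Omega$, and for any detunings and Doppler width,

$$\gamma|\chi'|\le\mathrm{Re}\,\chi\le\frac{\gamma_e}{\gamma}\left(\frac52+\frac{\Omega}{\sqrt{\gamma\gamma_e}}\right).\tag{18}$$

This covers standing waves, frequency combs, chirps and pulses from either direction.

The first inequality is Eq. (5). To prove the second, we restrict all integrals to $|v|\le V$ and let $V\to\infty$ at the end. Write $\|q\|^2=\int d\mu\,\langle|q|^2\rangle$. The real part of $\langle\psi^\dagger L^\dagger\psi\rangle$ gives

$$Z\equiv\gamma_e\|\psi_e\|^2+\gamma\|\psi_g\|^2=\mathrm{Re}\int d\mu\,\langle E^*\psi_e\rangle .\tag{19}$$

Using $\rho\le1$ and $F\le1$ in Eq. (4), we find

$$\mathrm{Re}\,\chi\le\gamma\|\psi_e\|^2+\gamma_e\|\psi_g\|^2\le(\gamma_e/\gamma)Z .$$

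It remains to bound $Z$.

Average the $e$ component of $L^\dagger\psi=E|e\rangle$ over $\vartheta$, and expand it in harmonics $e^{i\nu t}$. With $\omega=\Delta+\nu$, the averaged amplitude is

$$\frac{E_\nu}{\gamma_e-i\omega}+\frac{q_\nu}{\gamma_e-i\omega}\equiv\psi^{(0)}_\nu+\psi^{(1)}_\nu .$$

Here $q$ is the $\vartheta$ average of $iW\psi_g/2$, so $\|q\|\le\Omega\|\psi_g\|/2$.

For each harmonic, $d\mu=d\omega/\pi$. The term $\psi^{(0)}$ therefore contributes at most 1 to Eq. (19), and $\|\psi^{(0)}\|^2\le1/\gamma_e$. It follows that $\|\psi^{(1)}\|\le\|\psi_e\|+\gamma_e^{-1/2}$.

For $\psi^{(1)}$ we use the argument behind Carlson's inequality [18]. For any $c>0$, the Cauchy-Schwarz inequality gives

$$\Big|\int d\mu\,\psi^{(1)}_\nu\Big|^2\le\frac1c\int d\mu\,(c^2+\omega^2)|\psi^{(1)}_\nu|^2\le c\int d\mu\,|\psi^{(1)}_\nu|^2+\frac1c\int d\mu\,|q_\nu|^2 .$$

Summing over $\nu$ and optimizing $c$ bounds the sum of the left sides by $2\|\psi^{(1)}\|\|q\|$. Since $\sum_\nu|E_\nu|^2=1$, Eq. (19) implies that either $Z\le1$ or

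$$(Z-1)^2\le\Omega\big(\|\psi_e\|+\gamma_e^{-1/2}\big)\|\psi_g\|\le\frac{\Omega}{\sqrt{\gamma\gamma_e}}\Big(\frac Z2+\sqrt Z\Big)\le\frac{\Omega}{\sqrt{\gamma\gamma_e}}\Big(Z+\frac12\Big).$$

Finally, $(Z-1)^2\ge(Z+\tfrac12)(Z-\tfrac52)$. Hence $Z\le\tfrac52+\Omega/\sqrt{\gamma\gamma_e}$, which proves Eq. (18).

## VII. Rydberg resonance location and error signal

With shot-noise-limited detection at fixed mean upper-leg power, the signal-to-noise ratio is proportional to $D_0\,\mathrm{Re}\,\chi$, and the frequency sensitivity to $1/(D_0|\chi'|)$. The gains found above therefore carry over directly. Since $D_0\propto n^{-3}$, the highest detectable level at fixed $\gamma$ grows as $\Omega^{1/6}$ for TPAT, and as $\Omega^{1/3}$ up to a logarithm for TPE.

The dispersive part of the TPE line provides an error signal. Its zero crossing lies at $\delta_f=0$, independently of the pulse amplitude in the limit of Eq. (15). The central line can be identified as the only one in the comb that stays fixed when $T$ is changed.

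The lock also suppresses drift of the lower-leg laser. At the set point, the two-photon detuning is $\delta_l+\delta_u=f\delta_l$, compared with $p\delta_l$ at the center of the TPAT doublet. For small $f$, the lock thus holds the sum frequency, which is the quantity needed to excite cold atoms.

To indicate the scale, we take the $^{87}$Rb parameters of Ref. [4]: $\eta=0.415$, $\Gamma=2\pi\times1.4$ MHz and $\gamma=2\pi\times5.5$ kHz. Equation (9) gives a peak TPAT contrast of $0.25\sqrt s$ and a peak slope of $0.5\sqrt s/\Gamma$. At $\Omega=2\pi\times250$ MHz, where a square $\pi$ pulse lasts 2 ns, these are about 3 and $7/\Gamma$. For $f=0.1$ and $T=200$ ns, Eq. (14) gives a contrast of 19, a slope of $340/\Gamma$ and a full width of 150 kHz.

The TPE numbers assume instantaneous pulses. Equation (15) is asymptotic, its composite pulses are not optimized, and it does not certify the values at any particular power. Our model also omits optical pumping out of the three levels, photon recoil and transit broadening. The last was about 400 kHz in Ref. [4], so the narrowest lines would need wider beams and higher peak power than were used there.

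## VIII. Conclusion

We have shown that the square-root growth and the linewidth of the TPAT signal result from driving the lower leg continuously, and are not limits of the inverted ladder itself. A periodic train of inversion pulses produces a Doppler-free resonance of width $2\gamma+f\Gamma$. Its contrast and slope grow almost linearly with the Rabi frequency, including in a nonuniform beam, and no periodic waveform gives faster than linear growth.

These results are theoretical and await an experimental test. We leave open whether the logarithmic factor can be removed, and what the sharp prefactor in Eq. (18) is when $\gamma\ll\Gamma$.
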